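\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\GA}{\mathrm{GALI}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\mb}[1]{\mathbf{#1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{SHARP LAWS FOR THE GENERALIZED ALIGNMENT INDEX (GALI) ON AND NEAR PERIODIC ORBITS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The theory of the Generalized Alignment Index (GALI) consists at present of separate asymptotic laws for stable periodic orbits, unstable orbits and tori, while the passage from a periodic orbit to the surrounding tori has been described numerically. In this paper we prove two-sided estimates that complete and connect these laws. We find the exact order of the GALIs for \textit{every} periodic orbit of a Hamiltonian flow or symplectic map, and show that it determines the sizes of the Jordan blocks of the monodromy matrix. This gives the exact range of validity of the known laws, and adds a factor $t$ for typical unstable orbits of flows. We then obtain one formula, uniform in time and in the oscillation amplitudes, for a whole \textit{neighborhood} of a non-resonant elliptic periodic orbit, without assuming integrability. Within distance $D$ it holds for all orbits, regular or chaotic, up to times $D^{-m}$ with $m$ arbitrary. For flows satisfying a twist condition it holds for all times outside a set of relative volume $O(D^m)$. In particular, in $N$ degrees of freedom, when all transverse amplitudes are of order $D$, GALI$_k$ with $k\le N$ levels off at a value of order $D^{2(k-1)}$ after a time of order $D^{-2}$.
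\end{abstract}

\noindent\textit{Keywords}: GALI method, Periodic orbits, Jordan blocks, Birkhoff normal form, KAM tori

\section{Introduction}\label{sec:intro}

The Generalized Alignment Indices (GALIs) were proposed in \cite{SBA07} as a fast test for chaos in conservative systems. They have since been used to detect low dimensional tori \cite{CB06,SBA08} and have been studied in dissipative systems \cite{MMRS25}. A review is given in \cite{SM16}.

Their behavior for periodic orbits was investigated by Manos, Skokos and Antonopoulos \cite{MSA12}, who found power laws for stable orbits of flows, constant values for stable orbits of maps, and exponential decay for unstable orbits. The derivation for stable orbits of flows assumes action-angle variables in which the frequency ratios do not depend on the actions, and the one for maps assumes that deviation vectors simply rotate. The same authors observed that near a stable periodic orbit of a flow GALI$_2$ first decays and then reaches a plateau. Moges, Manos and Skokos \cite{MMS20} studied these plateaus numerically in many degrees of freedom, and found that they become lower as the order of the index grows or the periodic orbit is approached. We know of no formula for their height or for the time at which they appear.

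The present paper has two goals. The first is a law valid for all periodic orbits (Theorem~\ref{th:po}), which contains those of \cite{MSA12} as special cases and corrects them where they fail. The second and main one is a law valid throughout a neighborhood of an elliptic periodic orbit of a non-integrable system (Theorem~\ref{th:near}). It contains the laws for stable periodic orbits and for tori of each dimension as limiting regimes, and it gives all the plateau values and transition times up to bounded factors. All results are analytical, and no computations are reported.

Several of our tools are borrowed. The exponential rates of the singular values of matrix powers are classical \cite{Y67}, as is the use of $SL_2$ weights to measure polynomial growth (see e.g.~\cite{S73}). Perturbation theory was used in \cite{GLF02} to estimate the Fast Lyapunov Indicator, which involves one deviation vector, and related volume indicators are discussed in \cite{PT25}, including integrable motion near an elliptic point. We use the KAM theorem in the form given in \cite{P01}, and the adapted frame on an invariant torus from \cite{LGJV05}.

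In Sect.~\ref{sec:gali} we recall the index and prove two elementary estimates. Sect.~\ref{sec:floquet} attaches a list of growth exponents to a periodic orbit, and Sect.~\ref{sec:po} derives from it the behavior of the GALIs, with applications to flows and maps. Sect.~\ref{sec:near} treats the neighborhood of an elliptic orbit. Flows and maps are compared in Sect.~\ref{sec:compare}, and Sect.~\ref{sec:sum} collects the results and their limitations.

\section{The GALI and Its Basic Estimates}\label{sec:gali}

Consider an autonomous Hamiltonian flow with $N\ge2$ degrees of freedom ($N$dof), or a $2N$-dimensional ($2N$D) symplectic map, in which case $t$ is an integer. Let $\mb Y(t)$, with $\mb Y(0)=\one$, be the fundamental matrix of the variational equations, or of the tangent map, along an orbit. For $2\le k\le 2N$ and initial deviation vectors $w_1,\dots,w_k$,
\begin{equation}\label{eq:def}
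\GA_k(t)=\frac{\|\mb Y(t)w_1\wedge\dots\wedge \mb Y(t)w_k\|}{\|\mb Y(t)w_1\|\cdots\|\mb Y(t)w_k\|}.
\end{equation}
The square of the numerator is the sum of the squared moduli of the $k\times k$ minors of $\mb Y(t)\mb W$, where $\mb W$ is the $2N\times k$ matrix with columns $w_i$. As is usual in practice, $\mb W$ is a random orthonormal frame, which we take uniformly distributed. All probabilities refer to this choice. Throughout,
\[
\ell=\min(k,2N-k),
\]
and $f\asymp g$ means that $f/g$ stays between two positive constants.

The law of \cite{CB06,SBA08} for motion on an $s$-dimensional torus can be written as
\begin{equation}\label{eq:torus}
\GA_k\propto t^{\min(\ell,s)-k}.
\end{equation}
The laws of \cite{MSA12} for periodic orbits are
\begin{align}
\GA_k&\propto t^{-(k-1)}\ \ (k<2N),\quad \GA_{2N}\propto t^{-2N} &&\text{(stable, flows)},\label{eq:oldflow}\\
\GA_k&\propto \text{constant} &&\text{(stable, maps)},\label{eq:oldmap}\\
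\GA_k&\propto e^{-[(\sigma_1-\sigma_2)+\dots+(\sigma_1-\sigma_k)]t} &&\text{(unstable)},\label{eq:oldunst}
\end{align}
where $\sigma_1\ge\sigma_2\ge\dots$ are the Lyapunov exponents.

Our method is to factor $\mb Y(t)$ into a well-conditioned matrix, a diagonal matrix and an almost constant matrix. The factors may be complex. We call a matrix \textit{$K$-bounded} if it and its inverse have norm at most $K$. For a $2N\times k$ matrix $\mb X$, let $g(\mb X)$ be the smallest modulus among its entries and its $k\times k$ minors.

\begin{lemma}\label{lem:factor}
Let $\mb Y=\mb C\mb\Sigma\mb Z$, where $\mb C$ is $K$-bounded, $\|\mb Z\|\le K$ and $g(\mb Z\mb W)\ge g_0>0$. Let $\mb\Sigma$ be diagonal, with the moduli of its entries ordered as $d_1\ge\dots\ge d_{2N}>0$. Then
\[
g_0K^{-3k}\le \GA_k\Big/\prod_{j=1}^k\frac{d_j}{d_1}\le g_0^{-k}K^{3k}.
\]
\end{lemma}

\begin{proof}
Each column of $\mb\Sigma\mb Z\mb W$ has norm between $g_0d_1$ and $Kd_1$. Each $k\times k$ minor of this matrix is the corresponding minor of $\mb Z\mb W$ times $k$ diagonal entries of $\mb\Sigma$. So the wedge product of its columns has norm between $g_0d_1\cdots d_k$ and $K^kd_1\cdots d_k$. The matrix $\mb C$ changes lengths by a factor in $[K^{-1},K]$ and $k$-volumes by a factor in $[K^{-k},K^k]$. Insert these bounds in Eq.~\eqref{eq:def}.
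\end{proof}

\begin{lemma}\label{lem:random}
(a) If $\mb Z$ is invertible, then $g(\mb Z\mb W)>0$ with probability one.

(b) For all $K$ and $\delta>0$ there are $g_0,\kappa_0\in(0,1]$ such that, for each $K$-bounded $\mb Z$, the following event has probability at least $1-\delta$: $g(\mb Z'\mb W)\ge g_0$ for all $\mb Z'$ with $\|\mb Z'-\mb Z\|\le\kappa_0$.
\end{lemma}

\begin{proof}
(a) Each $w_i$ is uniform on the sphere, so the entries are almost surely non-zero. The frame $\mb W$ can be generated by orthonormalizing a Gaussian matrix $\mb X$. The $k\times k$ minors of $\mb Z\mb W$ are then non-zero multiples of those of $\mb Z\mb X$, which are non-trivial polynomials in $\mb X$.

(b) For some $g_0>0$ the event $g(\mb Z\mb W)<2g_0$ has probability at most $\delta$ for every $K$-bounded $\mb Z$. Otherwise, by compactness, there are $K$-bounded $\mb Z_i\to\mb Z$ for which $g(\mb Z_i\mb W)<1/i$ has probability greater than $\delta$. Since $g(\mb Z_i\mb W)\to g(\mb Z\mb W)$ uniformly in $\mb W$, this contradicts (a). The uniform continuity of $g$ on bounded sets now gives $\kappa_0$.
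\end{proof}

\section{Growth Exponents of Periodic Orbits}\label{sec:floquet}

For an orbit of period $T$, the eigenvalues of the monodromy matrix $\mb Y(T)$ are called multipliers. As in \cite{MSA12}, the orbit is \textit{stable} if all of them lie on the unit circle, and \textit{unstable} otherwise. We need finer information than this.

To each complex Jordan block of $\mb Y(T)$, with multiplier $\lambda$ and size $n$, we attach the $n$ pairs
\begin{equation}\label{eq:pairs}
(\sigma,a),\qquad \sigma=\frac1T\ln|\lambda|,\qquad a=n-1,\ n-3,\ \dots,\ 1-n.
\end{equation}
We list the resulting $2N$ pairs $(\sigma_j,a_j)$ by decreasing $\sigma$ and, for equal $\sigma$, by decreasing $a$. Clearly $\sum_j a_j=0$, and $\sum_j\sigma_j=0$ because $\det\mb Y(T)=1$.

If the pair $(\sigma,a)$ occurs $\nu(\sigma,a)$ times, then the number of blocks of size $n$ with $|\lambda|=e^{\sigma T}$ is
\begin{equation}\label{eq:count}
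\nu(\sigma,n-1)-\nu(\sigma,n+1).
\end{equation}
Indeed, the value $a=n-1$ is contributed exactly by the blocks of sizes $n,n+2,n+4,\dots$

The block sizes of a stable orbit form a partition of $2N$ in which each odd part occurs an even number of times. For $\lambda=\pm1$ this is a classical property of symplectic matrices \cite{W37}, and the remaining blocks come in complex conjugate pairs. We call such partitions \textit{admissible}.

\section{The GALI of an Arbitrary Periodic Orbit}\label{sec:po}

\subsection{Theoretical analysis}\label{sec:potheory}

We begin with one Jordan block. For $t\ge1$, multiplication shows that
\begin{equation}\label{eq:sl2}
\begin{pmatrix}1&t\\0&1\end{pmatrix}=
\begin{pmatrix}1&0\\1/t&1\end{pmatrix}
\begin{pmatrix}0&1\\-1&0\end{pmatrix}
\begin{pmatrix}1/t&0\\0&t\end{pmatrix}
\begin{pmatrix}1&0\\1/t&1\end{pmatrix}.
\end{equation}
Let these matrices act on the homogeneous polynomials of degree $n-1$ in two variables, with the monomials as basis. The left side becomes $e^{t\mb N_n}$, where $\mb N_n$ is nilpotent with a single Jordan block of size $n$. Thus
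\begin{equation}\label{eq:block}
e^{t\mb N_n}=\mb L_n(t)\,\mb\Pi_n\,\diag(t^{n-1},t^{n-3},\dots,t^{1-n})\,\mb L_n(t),
\end{equation}
where $\mb\Pi_n$ is constant and invertible and $\mb L_n(t)^{\pm1}=\one+O(1/t)$.

By Floquet's theorem, for flows and maps alike, $\mb Y(t)=\mb P(t)e^{t\mb R}$, with $\mb P$ invertible and $T$-periodic and $\mb R$ a complex matrix satisfying $e^{T\mb R}=\mb Y(T)$. Write $\mb R=\mb Z^{-1}\big[\bigoplus_b(\mu_b\one+\mb N_{n_b})\big]\mb Z$. Each summand gives one Jordan block of $\mb Y(T)$, of size $n_b$ and multiplier $e^{T\mu_b}$. Applying Eq.~\eqref{eq:block} to each summand, we get $\mb Y(t)=\mb C(t)\mb\Sigma(t)\mb Z(t)$ with
\[
\mb C(t)=\mb P(t)\mb Z^{-1}\bigoplus_b\mb L_{n_b}(t)\mb\Pi_{n_b},\qquad
\mb Z(t)=\Big[\bigoplus_b\mb L_{n_b}(t)\Big]\mb Z,
\]
and with $\mb\Sigma(t)$ diagonal, its entries having moduli $t^{a_j}e^{\sigma_jt}$.

The matrices $\mb C(t)$, $t\ge1$, are $K$-bounded for some $K$, and $\mb Z(t)\to\mb Z$. By Lemma~\ref{lem:random}(a) we have $g(\mb Z\mb W)>0$ almost surely, and then $g(\mb Z(t)\mb W)\ge g(\mb Z\mb W)/2$ for large $t$. For large $t$ the moduli are also ordered like the pairs $(\sigma_j,a_j)$. Lemma~\ref{lem:factor} therefore gives
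\begin{equation}\label{eq:po}
\GA_k(t)\asymp t^{-\alpha_k}e^{-\beta_kt},\qquad
\alpha_k=\sum_{j=1}^k(a_1-a_j),\quad \beta_k=\sum_{j=1}^k(\sigma_1-\sigma_j).
\end{equation}
Both sides are continuous and positive, so the estimate extends to all $t\ge1$.

This relation can be inverted. From $\sum a_j=\sum\sigma_j=0$ we get $a_1=\alpha_{2N}/2N$ and $\sigma_1=\beta_{2N}/2N$. Then $a_k=a_1-(\alpha_k-\alpha_{k-1})$ and $\sigma_k=\sigma_1-(\beta_k-\beta_{k-1})$, with $\alpha_1=\beta_1=0$, and Eq.~\eqref{eq:count} returns the block sizes.

Finally, every admissible partition occurs. The quadratic Hamiltonians
\[
\sum_{i=1}^{n-1}p_iq_{i+1}+\tfrac12p_n^2\qquad\text{and}\qquad\sum_{i=1}^{n-1}p_iq_{i+1}
\]
on $\mathbb R^{2n}$ generate nilpotent linear systems with, respectively, one block of size $2n$ and two blocks of size $n$. A direct sum $Q$ of such forms realizes any admissible partition and does not depend on $q_1$. For maps, take the fixed point at the origin of the time-one map of $Q$. For flows, take $H=p_1+Q$ with $q_1$ an angle. The circle $q_1=t$, with all other variables zero, is a periodic orbit whose variational equations are those of $Q$. The variables $\sqrt{2(1+p_1)}\,(\sin q_1,\cos q_1)$ embed its neighborhood canonically in $\mathbb R^{2N}$. We have proved the following.

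\begin{theorem}\label{th:po}
For every periodic orbit of a Hamiltonian flow or symplectic map, Eq.~\eqref{eq:po} holds with probability one for $t\ge1$ and $2\le k\le2N$. The exponents $(\alpha_k,\beta_k)$ determine the Lyapunov exponents and the sizes of the Jordan blocks belonging to each of them. The possible sequences $(\alpha_2,\dots,\alpha_{2N})$ of stable orbits are the same for flows and for maps, and they correspond one-to-one to the admissible partitions of $2N$.
\end{theorem}

It follows that Eq.~\eqref{eq:oldflow} holds if and only if the orbit is stable with partition $(2,1,\dots,1)$. Similarly, Eq.~\eqref{eq:oldmap} for a stable orbit, or Eq.~\eqref{eq:oldunst} for an unstable one, holds up to bounded factors for all $k$ if and only if $\mb Y(T)$ is diagonalizable. For $N=2,3,4$, stable orbits obey exactly $4$, $8$ and $14$ different laws. Those for $N=2$ are:
\begin{center}
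\begin{tabular}{cccc}
\hline
block sizes & GALI$_2$ & GALI$_3$ & GALI$_4$\\
\hline
$(1,1,1,1)$ & $1$ & $1$ & $1$\\
$(2,1,1)$ & $t^{-1}$ & $t^{-2}$ & $t^{-4}$\\
$(2,2)$ & $1$ & $t^{-2}$ & $t^{-4}$\\
$(4)$ & $t^{-2}$ & $t^{-6}$ & $t^{-12}$\\
\hline
\end{tabular}
\end{center}
The third row coincides with Eq.~\eqref{eq:torus} for $s=2$. Hence the slopes of the GALIs do not always determine the dimension of the set on which the motion takes place.

\subsection{Applications - Hamiltonian flows}\label{sec:flows}

Suppose that the multiplier $1$ has algebraic multiplicity two and that all other multipliers are simple. The orbit then belongs to a family $x(E)$ with period $T(E)$, parametrized by the energy. Let $\phi^t$ be the flow and $\mathcal V$ its vector field. Differentiating $\phi^{T(E)}(x(E))=x(E)$ gives
\begin{equation}\label{eq:cyl}
(\mb Y(T)-\one)\,x'(E)=-T'(E)\,\mathcal V,\qquad\text{while}\quad \mb Y(T)\mathcal V=\mathcal V.
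\end{equation}
The vectors $x'(E)$ and $\mathcal V$ are independent, since $dH$ takes the values $1$ and $0$ on them. So there is a block of size two exactly when $T'(E)\neq0$. A stable orbit therefore obeys Eq.~\eqref{eq:oldflow} if $T'(E)\ne0$, whereas all its GALIs stay away from zero if $T'(E)=0$.

Now let $T'(E)\ne0$ and let $u\ge1$ multipliers lie outside the unit circle. Then $a_{u+1}=1$, $a_{2N-u}=-1$ and all other $a_j$ vanish, so that
\begin{equation}\label{eq:unst}
\GA_k\asymp\begin{cases}t\,e^{-\beta_kt}&\text{if } u<k<2N-u,\\ e^{-\beta_kt}&\text{otherwise.}\end{cases}
\end{equation}
The rate in Eq.~\eqref{eq:oldunst} is thus correct, but a factor $t$ is missing even in this typical case. For a 2dof system, $\GA_2\asymp t\,e^{-\sigma_1t}$.

The last row of the table also occurs in a familiar problem. Take $H=p_r^2/2+L^2/(2r^2)+V(r)$ and a marginally stable circular orbit, that is, one with $L\ne0$ at which the second derivative of the effective potential vanishes. Its variational equations are
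\[
\frac{d}{dt}dL=0,\qquad \frac{d}{dt}dp_r=\frac{2L}{r^3}\,dL,\qquad \frac{d}{dt}dr=dp_r,\qquad \frac{d}{dt}d\theta=\frac{dL}{r^2}-\frac{2L}{r^3}\,dr.
\]
They form one nilpotent block of size four, so $\GA_4\asymp t^{-12}$.

\subsection{Applications - Symplectic maps}

For a 2D map, Theorem~\ref{th:po} gives $\GA_2\asymp e^{-2\sigma_1t}$ for hyperbolic orbits, $\GA_2\asymp t^{-2}$ if $\operatorname{tr}\mb Y(T)=\pm2$ and $\mb Y(T)\ne\pm\one$, and $\GA_2\asymp1$ in all other cases.

As a 4D example, take the coupled standard maps used in \cite{MSA12}, with equal parameters:
\[
q_i'=q_i+p_i',\qquad p_i'=p_i+\frac{K_0}{2\pi}\sin(2\pi q_i)-\frac{\chi}{2\pi}\sin[2\pi(q_{3-i}-q_i)],\qquad i=1,2.
\]
At the fixed point $q_1=q_2=1/2$, $p_1=p_2=0$, the sum and the difference of the two deviations decouple. Their $2\times2$ matrices are not scalar and have traces $2-K_0$ and $2-K_0+2\chi$. For $K_0=4$ and $0<\chi<2$ the partition is $(2,1,1)$, so this fixed point of a map follows the law \eqref{eq:oldflow} of flows.

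\section{The GALI in the Neighborhood of a Stable Periodic Orbit}\label{sec:near}

\subsection{Normal form and amplitudes}

Let the system now be real analytic, and let $\Gamma$ be a \textit{non-resonant elliptic} periodic orbit. For flows this means that the multipliers are $1,1,e^{\pm i\omega_jT}$, $2\le j\le N$, with $2\pi/T,\omega_2,\dots,\omega_N$ rationally independent. For maps it means that they are $e^{\pm i\omega_j}$, $1\le j\le N$, with $2\pi,\omega_1,\dots,\omega_N$ rationally independent. For maps we may assume $T=1$, since the intermediate iterates only multiply $\mb Y$ on the left by uniformly $K$-bounded matrices.

Fix an integer $m\ge1$ and put $M=7m+12N+3$. The Birkhoff normal form theorem \cite[Chap.~8]{AKN06} provides analytic canonical coordinates near $\Gamma$ of the following kind. Each transverse degree of freedom is described by a pair
\[
(x_j,y_j)=r_j(\sin\varphi_j,\cos\varphi_j),\qquad I_j=r_j^2/2 .
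\]
\begin{itemize}
\item For flows, the transverse indices are $2\le j\le N$, and there is also an angle-action pair $(\varphi_1,I_1)$ along $\Gamma$. With $\rho^2=I_1^2+\sum_{j\ge2}r_j^2$, the Hamiltonian is $H=h(I)+R$, where $R=O(\rho^M)$. \textit{For flows we set $r_1=1$.}
\item For maps, all indices are transverse and $\rho^2=\sum_jr_j^2$. The map is $F=F_0+O(\rho^M)$, where $F_0$ is the time-one map of $h(I)$.
\end{itemize}
In both cases $h$ is a polynomial, $\Gamma=\{\rho=0\}$, and $\rho$ is comparable to the distance from $\Gamma$. We write
\[
U_D=\{\rho<D\},\qquad \mb A=h''(0),\qquad \mb\Delta=\diag(r_1,\dots,r_N).
\]
Unless a time is indicated, $I$ and $r_j$ are the values at the initial condition of the orbit under study. From now on $D$ is small, and the constants in $O(\cdot)$ depend only on the system, on $\Gamma$ and on $m$.

We say that the \textit{twist condition} holds if every principal minor of $\mb A$ is non-zero (maps), or if every principal minor containing the index $1$ is non-zero (flows). Such matrices are open and dense among the symmetric ones.

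Along the flow $\phi_0^t$ of $h$, the deviation $dI$ is constant and $d\varphi$ grows by $t\,h''(I)\,dI$. The radial and tangential components of a deviation, $\xi=\mb\Delta^{-1}dI$ and $\eta=\mb\Delta\,d\varphi$, are orthonormal components in the coordinates above. Hence the fundamental matrix of $\phi_0^t$ is
\begin{equation}\label{eq:Y0}
\mb Y_0(t)=\mb O_t\,\mb S\big(t\mb\Delta h''(I)\mb\Delta\big)\,\mb O_0^{\T},\qquad
\mb S(\mb B)=\begin{pmatrix}\one&\mb 0\\ \mb B&\one\end{pmatrix},
\end{equation}
with $\mb O_t$ orthogonal. This remains true if some $r_j$ vanish, since the corresponding deviations then simply rotate. In particular $\|\mb Y_0(t)^{\pm1}\|=O(1+t)$.

In the next two subsections we show that the true system has a representation of the same type,
\begin{equation}\label{eq:rep}
\mb Y(t)=\mb C_t\,\mb S(t\mb\Delta\mb A_t\mb\Delta)\,\mb G,\qquad \mb A_t=\mb A_t^{\T}=\mb A+O(D),
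\end{equation}
where $\mb C_t$ and $\mb G$ are $K$-bounded with $K=O(1)$, and $\mb G$ does not depend on $t$. It suffices to do so in the normal form coordinates, because the Jacobians of the coordinate change at times $t$ and $0$ can be absorbed in $\mb C_t$ and $\mb G$.

\subsection{All orbits over long times}\label{sec:finite}

Let $x\in U_D$ and $0\le t\le D^{-m}$. On $U_{3D}$ the Hamiltonian vector field $\mathcal V_R$ of $R$ and its first derivatives are $O(D^{M-2})$. Since $\phi_0^t$ preserves $\rho$, the true orbit stays in $U_{2D}$. Integrating
\[
\frac{d}{ds}\phi_0^{t-s}(\phi^sx)=(\partial\phi_0^{t-s})(\phi^sx)\,\mathcal V_R(\phi^sx)
\]
over $[0,t]$ shows that the distance between $\phi^tx$ and $\phi_0^tx$ is $O((1+t)^2D^{M-2})$. The difference $\mb E(t)$ between the coefficient matrices of the two variational equations obeys the same bound. The matrix $\mb Q=\mb Y_0^{-1}\mb Y$ solves $\dot{\mb Q}=\mb Y_0^{-1}\mb E\mb Y_0\mb Q$, so Gronwall's inequality gives $\mb Q=\one+O((1+t)^5D^{M-2})$. Therefore
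\begin{equation}\label{eq:close}
\mb Y\mb Y_0^{-1}=\mb Y_0\mb Q\mb Y_0^{-1}=\one+O\big((1+t)^7D^{M-2}\big)=\one+O(D).
\end{equation}

For maps, the same bounds follow from the identities
\[
F^tx-F_0^tx=\sum_{i=0}^{t-1}\big[F_0^{t-i-1}(F(F^ix))-F_0^{t-i-1}(F_0(F^ix))\big]
\]
and $\mb Q(t+1)=[\one+\mb Y_0(t+1)^{-1}\mb E(t)\mb Y_0(t)]\mb Q(t)$, because $U_{3D}$ is convex. In both cases Eqs.~\eqref{eq:Y0} and \eqref{eq:close} give Eq.~\eqref{eq:rep}, with $\mb A_t=h''(I)$.

\subsection{Most orbits of a flow over all times}\label{sec:kam}

Here we consider flows with $\det\mb A\ne0$. We use the following case of Theorem~A of \cite{P01}.

\begin{quote}
Fix $s\le1$ and let $\gamma,\varepsilon\le1$. For a domain $\Omega\subset\mathbb R^N$, let $\Omega_\gamma$ consist of the $\omega\in\Omega$ at distance at least $\gamma$ from $\partial\Omega$ with $|n\cdot\omega|\ge\gamma|n|^{-N}$ for all $n\in\mathbb Z^N\setminus\{0\}$. Let $P(J,\theta,\omega)$ be real analytic for $|J|<\varepsilon$, $|\mathrm{Im}\,\theta|<s$, $\mathrm{dist}(\omega,\Omega_\gamma)<\gamma$, with supremum norm $|P|\le c_0\gamma\varepsilon$. Then for each $\omega\in\Omega_\gamma$ there is $\tilde\omega\in\Omega$ such that $\tilde\omega\cdot J+P(J,\theta,\tilde\omega)$ has an invariant Lagrangian torus $\theta\mapsto(\theta+f(\theta,\omega),J(\theta,\omega))$, on which $\dot\theta=\omega$. The torus is analytic for $|\mathrm{Im}\,\theta|<s/2$, and there
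\[
|f|,\quad |J|/\varepsilon,\quad |\tilde\omega-\omega|/\gamma\ \le\ c_1|P|/(\gamma\varepsilon).
\]
The Lipschitz constants of $f$, $J/\varepsilon$ and $(\tilde\omega-\omega)/\gamma$ with respect to $\omega$ are at most $c_1|P|/(\gamma^2\varepsilon)$. The constants $c_0,c_1$ depend only on $N$ and $s$.
\end{quote}

\paragraph{The tori.} Put $q=m+2N$, $\gamma=D^q$, $\varepsilon=D^{3q+1}$ and
\[
\mathcal A=\Big\{I:\ I_1^2+2\sum_{j\ge2}I_j<D^2,\quad I_j>D^{m+2}\ \ (j\ge2)\Big\},\qquad \Omega=h'(\mathcal A).
\]
The frequency map $h'$ has an analytic inverse $\mathcal I$ on a complex neighborhood of $h'(0)$ independent of $D$. Substituting $I=\mathcal I(\omega)+J$ brings $H$, up to a function of $\omega$, to the form $\omega\cdot J+P$ with $P=O(|J|^2)+R$.

On the complex domain of the theorem, $I$ is within $O(\gamma)\ll D^{m+2}$ of $\mathcal A$. So, for a small fixed $s$, the variables $I_1,x_j,y_j$ are analytic and $O(D)$ there, and $R=O(D^M)$. As $M\ge6q+2$, we have $|P|=O(\varepsilon^2)$ and the theorem applies. It yields invariant Lagrangian tori
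\begin{equation}\label{eq:tori}
\varphi=\theta+f(\theta,\omega),\qquad I=\mathcal I(\omega)+v(\theta,\omega),\qquad\omega\in\Omega_\gamma,
\end{equation}
where $v=J+\mathcal I(\tilde\omega)-\mathcal I(\omega)$. The functions $f$ and $v$, their Lipschitz constants in $\omega$ and, by Cauchy's estimate, their $\theta$-derivatives are all $O(\varepsilon/\gamma^2)=O(D^{q+1})$. Since $D^{q+1}\ll\gamma$, the actions on these tori stay in $\mathcal A$.

\paragraph{Their volume.} The volume of $U_D$ is of order $D^{2N-1}$. The conditions $I_j>D^{m+2}$ remove a volume $O(D^{2N-1+m})$. The non-Diophantine frequencies, and the layer of width $O(\gamma)$ at the boundary of the bounded convex set $\mathcal A$, remove a further $O(\gamma)=O(D^{2N+m})$. The map sending $(\theta,\mathcal I(\omega))$ to the point \eqref{eq:tori} differs from the inclusion by a map with Lipschitz constant $O(D^{q+1})$. It is therefore injective and changes volumes by a factor $1+O(D^{q+1})$. Hence the tori fill $U_D$ up to a set of relative volume $O(D^m)$.

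\paragraph{Their variational equations.} Along an orbit on such a torus, put $\mb U=\one+\partial_\theta f$ and $\mb V=\partial_\theta v$. The columns of $\binom{\mb U}{\mb V}$ solve the variational equations, and $\mb U^\T\mb V$ is symmetric because the torus is Lagrangian. In the spirit of \cite{LGJV05}, write a general solution as
\[
d\varphi=\mb U y,\qquad dI=\mb V y+\mb U^{-\T}z .
\]
Then $z=\mb U^\T dI-\mb V^\T d\varphi$ consists of symplectic products of solutions, and so it is constant. Comparing $\frac{d}{dt}d\varphi=H_{I\varphi}\,d\varphi+H_{II}\,dI$ with $\dot{\mb U}=H_{I\varphi}\mb U+H_{II}\mb V$ gives $\dot y=\mb U^{-1}H_{II}\mb U^{-\T}z$. Thus
\[
y(t)=y(0)+t\mb A_tz,\qquad \mb A_t=\frac1t\int_0^t\mb U^{-1}H_{II}\mb U^{-\T}\,dt'.
\]
By Cauchy's estimate $R_{II}=O(D^{M-2m-4})$. So the integrand is symmetric and equals $\mb A+O(D)$, and the same holds for $\mb A_t$, uniformly in $t$.

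The pair $(\tilde\xi,\tilde\eta)=(\mb\Delta^{-1}z,\mb\Delta y)$ therefore evolves exactly by $\mb S(t\mb\Delta\mb A_t\mb\Delta)$. The orthonormal components of the deviation at time $t$ are
\[
\xi=\mb\Delta(t)^{-1}\big(\mb U^{-\T}\mb\Delta\tilde\xi+\mb V\mb\Delta^{-1}\tilde\eta\big),\qquad \eta=\mb\Delta(t)\mb U\mb\Delta^{-1}\tilde\eta .
\]
On the torus $D^{m+2}\le r_j^2\le1$, while $\mb U-\one$, $\mb V$ and the variation of $r_j^2$ are $O(D^{q+1})$. The map $(\tilde\xi,\tilde\eta)\mapsto(\xi,\eta)$ is thus $\one+O(D^{q-m-1})=\one+O(D)$ at every time. This proves Eq.~\eqref{eq:rep} for all $t\ge0$ on the tori \eqref{eq:tori}.

\subsection{The uniform law}

It remains to compute the GALIs of the matrices \eqref{eq:rep}. For $u\in\mathbb R^N$, let $u_1^*\ge\dots\ge u_N^*$ be the ordered moduli of its components, and set
\[
\Phi_k(u)=(1+u_1^*)^{-k}\prod_{j=1}^{\ell}(1+u_j^*).
\]

\begin{lemma}\label{lem:shear}
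For all $K$ and $\delta>0$ there are $\kappa,c>0$, depending only on $N,K,\delta$, with the following property. Suppose that $\mb Y(t)=\mb C_t\,\mb S(\diag u(t))\,\mb G_t$ on some set of times, where $\mb C_t$ is $K$-bounded and $\|\mb G_t-\mb G_*\|\le\kappa$ for a fixed $K$-bounded $\mb G_*$. Then, with probability at least $1-\delta$, we have $c^{-1}\le\GA_k(t)/\Phi_k(u(t))\le c$ at all these times simultaneously.
\end{lemma}

\begin{proof}
Take $g_0,\kappa_0$ from Lemma~\ref{lem:random}(b), and put $\kappa=\kappa_0/2$ and $\bar u=2(K+1)/\kappa_0$. The shear splits into $N$ blocks of size two. If $|u_j|\ge\bar u$, we factor the $j$th block as
\[
\begin{pmatrix}1&0\\u_j&1\end{pmatrix}=
\begin{pmatrix}1/u_j&-1\\1&0\end{pmatrix}
\begin{pmatrix}u_j&0\\0&1/u_j\end{pmatrix}
\begin{pmatrix}1&1/u_j\\0&1\end{pmatrix}.
\]
If $|u_j|<\bar u$, we take the block itself as the first factor and the identity as the other two. Then $\mb S=\mb C'\mb\Sigma\mb Z'$, where $\mb C'$ is $(1+\bar u)$-bounded and $\|\mb Z'-\one\|\le1/\bar u$. Hence $\|\mb Z'\mb G_t-\mb G_*\|\le\kappa_0$ at all the given times. On the event of Lemma~\ref{lem:random}(b) for $\mb G_*$, which does not depend on $t$, Lemma~\ref{lem:factor} applies with fixed constants. The moduli of the entries of $\mb\Sigma$ agree with $(1+|u_j|)^{\pm1}$ within a factor $1+\bar u$. The product of the $k$ largest of the latter numbers, divided by the $k$th power of the largest, is $\Phi_k(u)$.
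\end{proof}

In the setting of Sect.~\ref{sec:finite}, the symmetric matrix $\mb\Delta h''(I)\mb\Delta$ is constant. Diagonalizing it orthogonally, we can apply Lemma~\ref{lem:shear} with $u=tb$, where $b=(b_1,\dots,b_N)$ are its eigenvalues. This requires no twist condition.

Now assume the twist condition, and number the transverse modes so that $r_1\ge r_2\ge\dots\ge r_N$. The leading principal minors of $\mb A$ are non-zero for each such numbering. Gaussian elimination then gives $\mb A=\mb L\mb\Lambda\mb L^\T$, with $\mb L$ unit lower triangular and $\mb\Lambda$ diagonal and invertible. Likewise $\mb A_t=\mb L_t\mb\Lambda_t\mb L_t^\T$, with $\mb L_t=\mb L+O(D)$ and $\mb\Lambda_t=\mb\Lambda+O(D)$.

Let $\tilde{\mb L}_t$ be the unit lower triangular matrix with entries $(\mb L_t)_{ij}\,r_i/r_j$ for $i>j$, where $0/0=0$, and define $\tilde{\mb L}$ in the same way from $\mb L$. The ratios $r_i/r_j$ are at most $1$. So $\tilde{\mb L}^{\pm1}=O(1)$ and $\tilde{\mb L}_t=\tilde{\mb L}+O(D)$, however different the amplitudes may be. Since $\mb\Delta\mb L_t=\tilde{\mb L}_t\mb\Delta$,
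\[
\mb S(t\mb\Delta\mb A_t\mb\Delta)=
\begin{pmatrix}\tilde{\mb L}_t^{-\T}&\mb0\\ \mb0&\tilde{\mb L}_t\end{pmatrix}
\mb S(t\mb\Delta^2\mb\Lambda_t)
\begin{pmatrix}\tilde{\mb L}_t^{\T}&\mb0\\ \mb0&\tilde{\mb L}_t^{-1}\end{pmatrix}.
\]
The last factor is within $O(D)$ of a constant matrix. For small $D$, Lemma~\ref{lem:shear} thus applies wherever Eq.~\eqref{eq:rep} holds, with $|u_j|\asymp r_j^2t$.

The twist condition cannot be weakened here. Suppose that $m\ge3$ and that the GALIs obey the uniform estimate with $u_j=r_j^2t$. Taking $\delta<1/2$ and comparing with the estimate for $u=tb$, first for $k=2N$ and then for $k=2,\dots,N$, we get $1+b_j^*t\asymp1+r_j^2t$ for all $j$. Let $S$ be a non-empty set of indices, containing $1$ in the case of flows. Choose the transverse amplitudes equal to $D/(2\sqrt N)$ on $S$ and zero elsewhere, with $I_1=0$ for flows. Taking $t=\lfloor D^{-3}\rfloor$ gives $b_j^*\asymp r_j^2$ for $j\le|S|$. But the product of these $b_j^*$ equals $|\det h''(I)_{SS}|$ times the product of these $r_j^2$. Letting $D\to0$ shows that $\det\mb A_{SS}\ne0$.

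Collecting these facts, we obtain our main result.

\begin{theorem}\label{th:near}
Let $\Gamma$ be a non-resonant elliptic periodic orbit of an analytic Hamiltonian flow or symplectic map. For every integer $m\ge1$ and every $\delta>0$ there are $c,D_0>0$ such that the following statements hold for $D\le D_0$ and $2\le k\le2N$.

(i) For every initial condition in $U_D$, with probability at least $1-\delta$,
\[
c^{-1}\le\GA_k(t)/\Phi_k(tb)\le c\qquad\text{for all } 0\le t\le D^{-m},
\]
where $b$ is the vector of eigenvalues of $\mb\Delta h''(I)\mb\Delta$.

(ii) Assume the twist condition. For every initial condition in $U_D$, with amplitudes $r_1\ge\dots\ge r_N$ ($r_1=1$ for flows), with probability at least $1-\delta$,
\begin{equation}\label{eq:main}
\boxed{\ \GA_k(t)\asymp\frac{1}{(1+r_1^2t)^k}\prod_{j=1}^{\min(k,\,2N-k)}(1+r_j^2t)\ }
\end{equation}
for all $0\le t\le D^{-m}$, the ratio of the two sides lying in $[c^{-1},c]$. For $m\ge3$ the twist condition is also necessary for this conclusion.

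(iii) For flows satisfying the twist condition, the conclusion of (ii) holds for all $t\ge0$, except for initial conditions in a subset of $U_D$ of relative volume $O(D^m)$.
\end{theorem}

The exceptional set in (iii) cannot be empty if $U_D$ contains an unstable periodic orbit, since by Theorem~\ref{th:po} the GALI$_{2N}$ of that orbit decays exponentially.

\subsection{Plateaus and transition times}

We now read off the consequences of Eq.~\eqref{eq:main} for flows, within its range of validity. On $\Gamma$ itself it reduces to Eq.~\eqref{eq:oldflow}. For a nearby orbit and $r_s^{-2}\le t\le r_{s+1}^{-2}$, with $r_{N+1}=0$, it gives
\begin{equation}\label{eq:window}
\GA_k\asymp\big(r_1\cdots r_{\min(\ell,s)}\big)^2\;t^{\min(\ell,s)-k}.
\end{equation}
This is the law \eqref{eq:torus} of an $s$-dimensional torus, now with its prefactor. An orbit with well separated amplitudes therefore imitates tori of dimensions $1,2,\dots,N$ in turn. An integration up to time $t$ detects the modes whose amplitude exceeds a threshold of order $t^{-1/2}$.

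For $k\le N$ the index stops decaying at $t\asymp r_k^{-2}$, and from then on
\begin{equation}\label{eq:plateau}
\GA_k\asymp(r_2r_3\cdots r_k)^2 .
\end{equation}
So the plateau is of the order of the product of the $k-1$ largest transverse actions. If all transverse amplitudes are of order $D$, it has height of order $D^{2(k-1)}$ and begins at $t\asymp D^{-2}$. In contrast, GALI$_{2N-1}$ and GALI$_{2N}$ have the same order on and off the periodic orbit.

These formulas account for the trends reported in \cite{MSA12,MMS20}, where plateaus are lower and appear later for larger $k$ and smaller distance. They also account for the overlap of the GALI$_3$ and GALI$_4$ curves in Fig.~6(a) of \cite{MSA12}. We have not verified our hypotheses for the particular orbits of those papers, so this comparison is qualitative.

Finally, part (i) bounds GALI$_k$ from below by a multiple of $(1+t)^{-k}$ for every orbit in $U_D$. A chaotic orbit there cannot reveal itself by exponential decay before the time $D^{-m}$.

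\section{Comparison Between Flows and Maps}\label{sec:compare}

In Eq.~\eqref{eq:main}, flows differ from maps only in that the motion along $\Gamma$ acts as a mode of amplitude one. For maps all amplitudes are small. The indices then stay of order one up to $t\asymp r_1^{-2}$, and for $k\le N$ and $r_k^{-2}\le t\le D^{-m}$ they have order $\prod_{j=2}^k(r_j/r_1)^2$. Thus the plateaus of a map depend only on the ratios of the amplitudes. A dip of GALI$_2$, which is used in \cite{MSA12} to locate stable periodic orbits of flows, does not appear when the periodic orbit of a map with $N\ge2$ is approached with fixed non-zero ratios.

It was also observed numerically in \cite{MSA12} that the GALIs of stable periodic orbits of flows remain constant when only the components orthogonal to the flow are used. Since $\mathcal V$ solves the variational equations, these components evolve by the linear map that $\mb Y(t)$ induces on the quotient by $\mathcal V$. The derivation of Eq.~\eqref{eq:po} does not use the symplectic structure. It applies to this $(2N-1)$-dimensional periodic system for $k\le2N-1$, because the proof of Lemma~\ref{lem:random}(a) needs only that $\mb Z$ have full row rank.

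The induced monodromy matrix has determinant one. So all the projected indices stay away from zero if and only if this matrix is diagonalizable with eigenvalues of modulus one. For the stable orbits described by Eq.~\eqref{eq:cyl} the induced multipliers are simple, which proves the observation of \cite{MSA12} for them. It does not extend to all stable orbits. For the marginal circular orbit of Sect.~\ref{sec:flows} the quotient has one block of size three, and the projected GALI$_2$ and GALI$_3$ have orders $t^{-2}$ and $t^{-6}$.

\section{Summary}\label{sec:sum}

We have determined the behavior of the GALIs up to bounded factors in two settings: a) on every periodic orbit of a Hamiltonian flow or symplectic map, and b) throughout a neighborhood of a non-resonant elliptic periodic orbit.

On a periodic orbit the indices follow Eq.~\eqref{eq:po}, whose exponents carry the same information as the Lyapunov spectrum together with the Jordan block sizes. This gives the complete list of laws for stable orbits, the exact conditions under which the laws of \cite{MSA12} hold, and the correction \eqref{eq:unst} for typical unstable orbits of flows.

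Near an elliptic orbit with twist the indices follow the single law \eqref{eq:main}. It joins the laws of periodic orbits and of tori through Eq.~\eqref{eq:window}, and gives the plateau values \eqref{eq:plateau}. It holds for every orbit up to times given by an arbitrary power of the inverse distance and, for flows, for all times on most orbits.

We have not computed the constants in these estimates, and we have proved the statement for all times only for flows. Neighborhoods of resonant or unstable periodic orbits, including the oscillations of the GALIs described in \cite{MSA12}, are not covered.

\end{document}
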